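# Divergence of T- and P-approximant Templates for Test-Mass Bodies Orbiting a Kerr Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behaviour at large post-Newtonian order $n$ of the Taylor (T) and Padé (P) approximants to the flux from a test mass in a circular equatorial Kerr orbit. For every spin $|q|<1$, the T-approximants diverge at all but at most eight velocities, with the sharp growth $n^{n/6+o(n)}$ along a subsequence. The P-approximants and inverse P-approximants also diverge, at almost every velocity. In none of the three families does the overlap with the exact waveform tend to one. The series is nevertheless asymptotic: at small velocity $x$, a suitable truncation has relative error at most $\exp(-\mathrm{const}/x^6)$. All results are derived analytically from the Teukolsky equation.

## 1. Introduction

Matched filtering of an inspiral requires an accurate phase. For a test mass in a circular equatorial orbit about a Kerr black hole the orbital energy is known exactly, so the adiabatic phase is only as good as the flux. Truncating the post-Newtonian (PN) series of the flux gives the T-approximants. Damour, Iyer and Sathyaprakash [1] introduced P-approximants, which factor out the logarithms and a light-ring pole and apply Padé summation to the remainder.

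Porter [2] compared the two families in Kerr at 4PN order. He found that the Taylor flux turns negative before the last stable orbit (LSO) at large prograde spin. The P-approximants kept fitting factors above 0.99 up to $q=0.95$ and gave smaller biases. This leaves open whether either family approaches the exact signal as the order increases.

The series has since been extended to 22PN for Schwarzschild and 11PN for Kerr [3], and other resummations have been developed [4, 5]. It has often been treated as asymptotic [6], although the 22PN Schwarzschild flux shows no sign of divergence down to the LSO [7].

The closest earlier result is that of Parra-Martinez and Zhou [8], who computed the modes $\ell=m\le5$ to 500PN. They found from the coefficients that these modes have finite domains of convergence, limited by a branch point of the renormalized angular momentum $\nu$ at $\nu=\ell-\frac12$. The waveform itself is regular there. For the quadrupole, convergence is lost before the LSO when $q\gtrsim0.77$.

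In this paper we prove that the total flux has no interval of convergence for any subextremal spin. We find the growth rate of its coefficients and show that P-approximants inherit the divergence. The main difficulty is to exclude cancellations among infinitely many multipoles.

The role of the branch points of $\nu$ is due to [8]. We also use the known relations of $\nu$ to monodromy [9], to the PN logarithms [5, 10, 11] and to the eikonal radial action [11]. The new ingredients are estimates uniform in $(\ell,m)$, and a linear combination in the logarithm that gives all the leading singularities the same sign.

## 2. The Gravitational Waveform

We set $G=c=M=1$ and $a=q$, with $q<0$ for retrograde orbits. The velocity is $x=\Omega^{1/3}=(\pi f)^{1/3}$. As in [2], the stationary phase waveform is

$$\tilde h(f)\propto x^2\sqrt{\psi''(f)}\,e^{i\psi(f)},\qquad \psi''(f)\propto\frac{|E'(x)|}{x^2F(x)},\tag{1}$$

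where $E$ is the orbital energy and $F$ is the flux at infinity.

Fix a band $[f_1,f_2]$ below the LSO on which $F$ and the noise spectrum are positive and continuous. A template replaces $F$ by an approximation. It may be cut off inside the band, and its $\psi''$ must be non-negative and integrable up to the cutoff. Its *overlap* is the normalized noise-weighted scalar product with the exact waveform, at the true masses and spin, maximized over time and phase.

## 3. T- and P-Approximants of the Flux Function

### 3.1 Definitions

With $F_N\propto x^{10}$ the Newtonian flux, the PN series is $F\sim F_N\,G(x,\ln x)$, where

$$G(x,L)=\sum_{n\ge0}G_n(L)x^n,\qquad G_0=1,$$

and the $G_n$ are real polynomials. Put $L_0=\ln x_{lso}$ and define the formal series

$$H(x,L)=\frac{G(x,L)}{G(x,L_0)},\qquad \Phi(x)=\Big(1-\frac{x}{x_{pole}}\Big)G(x,L_0).$$

Let $[\,\cdot\,]_n$ denote truncation after $x^n$, evaluated at $L=\ln x$. Let $P_n$ be the Padé approximant of type $[\lfloor n/2\rfloor/\lceil n/2\rceil]$. Then

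$$F_{T_n}=F_N[G]_n,\qquad F_{P_n}=\frac{F_N\,[H]_n\,P_n[\Phi]}{1-x/x_{pole}},\qquad F_{IP_n}=\frac{F_N}{(1-x/x_{pole})\,[1/H]_n\,P_n[1/\Phi]}.$$

For $n\le11$ these are the approximants of [1, 2]. At higher order they continue the same factorization to include powers of the logarithm.

### 3.2 Results

The *Gevrey order* of a series $\sum A_nx^n$ is $\limsup \ln|A_n|/(n\ln n)$. Throughout, $|q|<1$.

**Theorem 1.** *For every real $L$, the series $G(\cdot,L)$, $H(\cdot,L)$ and $1/H(\cdot,L)$ have Gevrey order at most $1/6$. Each has order exactly $1/6$ for all but at most eight values of $L$.*

**Theorem 2.** *For all but at most eight $x>0$,*

$$\limsup_{n\to\infty}\frac{\ln|F_{T_n}(x)|}{n\ln n}=\frac16 .$$

*For almost every $x\in(0,x_{lso})$,*

$$\limsup_{n\to\infty}\frac{\ln|F_{P_n}(x)|}{n\ln n}\ge\frac1{12},\qquad \liminf_{n\to\infty}\frac{\ln|F_{IP_n}(x)|}{n\ln n}\le-\frac1{12}.$$

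**Theorem 3.** *In each of the three template families, the overlap does not tend to one as $n\to\infty$.*

**Theorem 4.** *There are $c_1,c_2>0$ such that, for small $x$ and $n=\lfloor c_1x^{-6}\rfloor$, one has $|F_{T_n}-F|\le F_N\exp(-c_2x^{-6})$.*

## 4. The Exact Flux Function

### 4.1 The Teukolsky amplitudes

We use the standard formalism [3, 10]. Put $\kappa=\sqrt{1-q^2}$, $r_\pm=1\pm\kappa$, $\Delta=(r-r_+)(r-r_-)$ and $K=(r^2+a^2)\omega-am$. The orbit has radius $r_0=x^{-2}(1-qx^3)^{2/3}$, and $\omega=mx^3$. With $X$ the cosine of the polar angle,

$$\Delta^2(\Delta^{-1}R')'+\Big[\frac{K^2+4i(r-1)K}{\Delta}-8i\omega r-\lambda\Big]R=0,$$

$$((1-X^2)S')'+\Big[\lambda+2ma\omega-a^2\omega^2(1-X^2)+4a\omega X-2-\frac{(m-2X)^2}{1-X^2}\Big]S=0 .$$

We normalize $\int_{-1}^1S^2dX=1$. The solution $R^{in}$ behaves as $(r-r_+)^{2-i\sigma}$ at the horizon, where $\sigma=K(r_+)/2\kappa$. The solution $R^{up}$ behaves as $r^3e^{i\omega r}(\omega r/\ell)^{2i\omega}$ along the ray $\arg(\omega r)=\pi/2$. For $\omega>0$ this differs from the usual normalization by a phase.

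With $W(R_1,R_2)=\Delta^{-1}(R_1R_2'-R_2R_1')$,

$$\frac F{F_N}=\sum_{\ell\ge2}\sum_{m=1}^{\ell}|Z_{\ell m}|^2,\qquad Z_{\ell m}=\frac{\mathrm{const}}{x^5\omega}\,\frac{J[R^{in}]}{W(R^{in},R^{up})}.$$

The point-particle source of [10] has the form

$$J[R]=r_0^{-2}\sum_{i+j\le2}a_{ij}(x,m)\,S^{(i)}(0)\,(r\partial_r)^jR(r_0).\tag{2}$$

Each $a_{ij}$ is a polynomial in $m$ of degree at most $2-i-j$, with coefficients analytic at $x=0$ and independent of $\ell$. At $x=0$ the sum is a non-zero multiple of $[S''+2mS'+(m^2-2)S]R$.

We also use two standard low-frequency facts. For each mode, $W(R^{in},R^{up})$ is asymptotic to a non-zero constant times an integer power of $\omega$. Also $|Z_{\ell m}|^2=O(x^{2\ell-4})$.

### 4.2 The logarithms

Let $\mathsf M$ be continuation of radial solutions once around both horizons. It has determinant one and trace $2\cos2\pi\theta$, where $\theta=\nu-\ell$.

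At $\omega=0$, $R^{in}$ is $((r-r_+)/(r-r_-))^{-i\sigma}$ times a polynomial of degree $\ell+2$, and a second solution is $r^{1-\ell}$ times a series in $1/r$. Hence $\mathsf M=1$ at $\omega=0$. The operator

$$\mathsf N=\frac{\theta\,(\mathsf M-\cos2\pi\theta)}{i\sin2\pi\theta},\qquad e^{2\pi i\mathsf N}=\mathsf M,$$

is therefore analytic near $\omega=0$ and vanishes there. For real $L$ put $\delta=L-\ln x$ and define

$$Z(x,L)=\frac{\mathrm{const}}{x^5\omega}\,\frac{J[e^{-2\delta\mathsf N}R^{in}]}{W(e^{-3\delta\mathsf N}R^{in},R^{up})},\qquad G_{\ell m}(x,L)=Z(x,L)\,\overline{Z(\bar x,L)}.\tag{3}$$

The physical amplitude is $Z(x,\ln x)$.

When $x$ circles the origin, $J\to J\mathsf M^{-2}$, $R^{up}\to\mathsf M^3R^{up}$ and $\delta\to\delta-2\pi i$. So the numerator and denominator in (3) are single valued at fixed $L$. For a fixed mode, Gronwall's inequality in $\ln r$ bounds them by a power of $1/|x|$. Each is therefore a power of $x$ times an analytic function of $(x,x^3L)$.

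By uniqueness of asymptotic expansions at $L=\ln x$, the leading coefficient of the denominator is a non-zero constant. Thus $G_{\ell m}$ is a power series in $x$, convergent when $|x|(1+|L|)^C$ is small, whose $n$th coefficient is a polynomial in $L$ of degree $O(n)$. The constants here depend on the mode. At $L=\ln x$ this is the PN expansion of the mode, so $G=\sum G_{\ell m}$ as formal series.

## 5. The High Multipoles

In this section $\ell\ge\ell_1$ is large, $1\le m\le\ell$, $|x|\le x_0$ is small and $|\arg x|\le\pi$. The letters $C$ and $\varepsilon$ denote large and small constants independent of $\ell,m,x$. We write $A\preceq B$, or $A=\tilde O(B)$, if

$$|A|\le C^\ell|x|^{-C}|B|,$$

and $A\asymp B$ if this holds both ways. After decreasing $x_0$ and increasing $\ell_1$, the factor $C^\ell|x|^{-C}$ is at most $|x|^{-\ell/100}$.

### 5.1 Growing and decaying solutions

Put $t=\ln r$ and $w=(r\Delta)^{-1/2}R$. Then $w_{tt}=Qw$, and $W$ is the Wronskian in $t$. For $|r|\ge r_1$, a large constant,

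$$Q=\frac{r^2(\lambda\Delta-K^2)}{\Delta^2}+O\big(1+\ell/|r|+|\omega r|\big).\tag{4}$$

Write $p=\sqrt Q$ and $\|R\|_r=|w|+|w_t|/\ell$. Along paths of bounded length in $t$ that stay away from $r_\pm$ and have $|\omega r|\le C\ell$, Gronwall's inequality shows that norms change by a factor at most $C^{\pm\ell}$.

Consider a segment $t=t_0+ye^{i\alpha}$ with $|\alpha|\le\pi/4$, on which $\arg p$ is small, $|p|\ge\ell/2$ and $|p_t|\le C|p|$. The quantity $u=w_t/w-p$ satisfies $u_t=-2pu-u^2-p_t$. While $|u|\le|p|/4$, this gives $d|u|/dy\le-|p||u|+C|p|$. So the *growing cone* $|u|\le|p|/4$ is preserved, and

$$|u|\le C+|u(t_0)|e^{-\ell y/2}.\tag{5}$$

The *decaying cone*, around $-p$, is preserved in the opposite direction.

Let $g$ have unit norm and $u=0$ at $t_1=\ln r_1$. Fix $t_2=t_1+T$ with $T$ large.

**Lemma 1.** *For $|\lambda-\ell^2|\le\varepsilon\ell^2$ and $|\omega|\le\varepsilon\ell$, the function*

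$$\tilde\nu=\frac1{2\pi i}\int_{t_2}^{t_2+2\pi i}\frac{w_t}{w}\,dt-\frac12,$$

*computed from $g$, is analytic in $(\lambda,\omega)$. It satisfies*

$$\tilde\nu=\frac1{2\pi i}\oint p\,dt+O(1),\qquad \operatorname{tr}\mathsf M=2\cos2\pi\tilde\nu+O(e^{-\ell}).$$

*The same holds for the angular equation, with $t=\ln X$ and $w=(X-1/X)^{1/2}S$.*

*Proof.* The first estimate follows from (5). Let $k$ lie in the decaying cone on $[t_1,t_2]$, with unit norm at $t_1$. Write $\mathsf Mg=d_0g+c_0k$ and $\mathsf Mk=b_0g+d_0'k$.

Gronwall's inequality around the circles at $t_1$ and $t_2$ gives $|c_0|\le C^\ell$ and $|b_0|\le C^\ell e^{-\ell T}$, with $C$ independent of $T$. Moreover,

$$e^{2\pi i\tilde\nu}=d_0+c_0\,(k/g)(t_2).\tag{6}$$

The left side has modulus between $C^{-\ell}$ and $C^\ell$, and $|k/g|(t_2)\le Ce^{-\ell T}$. Since $d_0d_0'=1+b_0c_0$, the trace estimate follows for large $T$. ∎

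By (4), the radial $\tilde\nu$ equals $I_1+O(1)$, where

$$I_M=\frac1{2\pi i}\oint\frac{\sqrt{\lambda\Delta_M-K^2}}{\Delta_M}\,dr,\qquad \Delta_M=r^2-2Mr+a^2 .$$

The substitution $r=iaX$ shows that the angular $\tilde\nu$ equals $I_0+O(1)$. For $a=0$ this is immediate, since $I_0=\sqrt\lambda$.

### 5.2 The angular functions

**Lemma 2.** *The eigenvalue $\lambda$ and the eigenfunction $S$ are analytic for $|\omega|\le\varepsilon\ell$. There $I_0=\ell+O(1)$, $\lambda=\ell^2+O(\ell+\ell|\omega|)$, and $|S^{(i)}(0)|\le C^\ell$ for $i\le2$. If $m=\ell$, $\omega$ is real and $\omega^2=O(\ell)$, then*

$$|S(0)|\ge C^{-\ell},\qquad S'(0)=O(\sqrt\ell)\,S(0),\qquad S''(0)=O(\ell)\,S(0).$$

*Proof.* An eigenfunction is $(1-X)^{|m-2|/2}(1+X)^{(m+2)/2}\phi(X)$ with $\phi$ entire. It is single valued around $[-1,1]$, so by Lemma 1 the angular $\tilde\nu$ is exponentially close to an integer at every eigenvalue.

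Since $I_0=\sqrt\lambda+O(|\omega|)$, Cauchy's estimate shows that $2\ell\,\partial_\lambda\tilde\nu$ is close to one. Let $j$ be the integer belonging to $\omega=0$, $\lambda=(\ell-1)(\ell+2)$. The closed curve $|\tilde\nu-j|=1/4$ in the $\lambda$-plane has diameter about $\ell$, moves continuously with $\omega$, and meets no eigenvalue.

At $\omega=0$ this curve encloses exactly one eigenvalue. The rank of the Riesz projection is constant, so that eigenvalue stays algebraically simple and analytic. The estimates for $I_0$ and $\lambda$ follow.

Normalize temporarily by $\phi(1)=1$. The Frobenius coefficients at $X=1$ obey

$$(n+1)^2|\phi_{n+1}|\le C(n+\ell)^2\max_{i\le2}|\phi_{n-i}|,$$

so $|\phi_n|\le C^{n+\ell}$. Gronwall's inequality and the maximum principle then give $|\phi|\le C^\ell$ on $|X|\le2$. They also give $|\phi(0)|+|\phi'(0)|\ge C^{-\ell}$.

The integral $\int S^2dX$ does not vanish, because the eigenvalue is simple and the operator is complex symmetric. Its modulus is at most $C^\ell$, and at least $C^{-\ell}$ at $\omega=0$. Harnack's inequality for its logarithm gives the lower bound $C^{-\ell}$ on a disc of half the radius. This proves the bounds for the normalized $S$.

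In the last case $S$ is the ground state and has no zeros. By the min-max principle, $\lambda+2ma\omega=\ell^2+O(\ell)$. The bracket in the angular equation is then $O(\ell)$ for $|X|\le\ell^{-1/2}$. If $|S'/S|(0)$ exceeded a large multiple of $\sqrt\ell$, the Riccati equation would force a zero of $S$ in that interval. The remaining claims follow. ∎

### 5.3 The radial functions

**Lemma 3.** *For $r_1\le r\le\varepsilon|x|^{-3}$, $R^{up}$ lies in the decaying cone and $\|R^{up}\|_r\asymp(\ell/|\omega r|)^\ell$. Moreover,*

$$|W(R^{in},R^{up})|\ge C^{-\ell}\|R^{in}\|_{r_1}\|R^{up}\|_{r_1}.$$

*Proof.* *The outgoing solution.* On the ray $\omega r=i\rho$, write $R^{up}=\Delta^{1/2}r^2e^{i\omega r}(\omega r/\ell)^{2i\omega}\varphi$. Then $\xi=\varphi_\rho/\varphi$ satisfies

$$\xi_\rho=2\Big(1-\frac{2+2i\omega}\rho\Big)\xi-\xi^2+O(\ell^2/\rho^2).$$

Integrating inwards from infinity gives $\xi=O(\ell^2/\rho^2)$ for $\rho\ge C\ell$. Hence $\ln\varphi=O(\ell)$, and at $\rho=C\ell$ the solution is in the decaying cone with norm $\asymp1$.

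On the ray, $Q$ is $\ell^2+\rho^2$ up to a small relative error. So the cone persists down to $\rho=\varepsilon\ell$, and from there along segments of slope at most one to the real axis. In this inner region

$$p/\ell=1+O\big(|r|^{-1}+|\omega r|^2/\ell^2+(1+|\omega|)/\ell\big).$$

Integrating (5) gives the stated size. Similarly, $\|g\|_r\asymp r^\ell$.

*The ingoing solution.* We use Leaver's expansion [12],

$$R^{in}=e^{i\omega r}(r-r_-)^{1+2i\omega+i\sigma}(r-r_+)^{2-i\sigma}\sum_{n\ge0}a_nz^n,\qquad z=\frac{r-r_+}{r-r_-},$$

which converges for $|z|<1$. Its recurrence is $\alpha_na_{n+1}+\beta_na_n+\gamma_na_{n-1}=0$, with $\alpha_n=(n+1)(n+3-2i\sigma)$. Put $\zeta=n(n+imq/\kappa)/\ell^2$. Up to errors $O((n+\ell)(1+|\omega|))$,

$$\alpha_n=\gamma_n=\ell^2\zeta,\qquad\beta_n=-\ell^2(1+2\zeta).$$

Define $T_0=-\beta_0$ and $T_n=-\beta_n-\alpha_{n-1}\gamma_n/T_{n-1}$. Then

$$a_n\propto\frac{T_0\cdots T_{n-1}}{n!\,\Gamma(n+3-2i\sigma)},$$

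a normalization that also removes the poles in $\omega$.

Because $\operatorname{Re}\zeta\ge0$, the map $y\mapsto1+2\zeta-\zeta^2/y$ has the attracting fixed point $\frac14(1+\sqrt{1+4\zeta})^2$. For a fixed integer $\Lambda$ and $n\le\Lambda\ell$, the contraction is uniform and $\zeta$ varies slowly. So $T_n/\ell^2$ stays arbitrarily close to this fixed point once $\ell$ is large and $|\omega|/\ell$ is small.

Normalize $a_\ell=1$. These estimates for $n\le\ell$, and the recurrence for $n>\ell$, give $|a_n|\le C^{n+\ell}$. Hence $\|R^{in}\|_{r_1}\le C^\ell$. For $\ell\le n\le\Lambda\ell$,

$$\ln|a_{n+1}/a_n|=\ell/n+O(\ell^2/n^2)+o(1).$$

Thus $|a_{\Lambda\ell}|\ge C^{-\ell}\Lambda^\ell$, with $C$ independent of $\Lambda$. By Cauchy's inequality, $|R^{in}|\ge C^{-\ell}\Lambda^\ell$ at some point of the circle $|z|=1-1/\Lambda$. This circle lies in $|r|\le C\Lambda$ and stays away from $r_\pm$.

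Let $k=R^{up}/\|R^{up}\|_{r_1}$ and write $R^{in}=\alpha g+\beta k$, so that $|\alpha|,|\beta|\le C^\ell$. On the circle, $|\beta k|\le C^\ell\Lambda^C$, since $k$ decays outwards. For large fixed $\Lambda$ this term cannot account for the size of $R^{in}$, so $|\alpha g|\ge1$ at that point. Hence $|\alpha|\ge C^{-\ell}$, with $C$ now depending on $\Lambda$. This is the Wronskian bound. ∎

### 5.4 The renormalized angular momentum

Let $v$ and $k$ be $R^{in}$ and $R^{up}$ scaled to unit norm at $r_1$, and write

$$\mathsf Mv=dv+ck,\qquad\mathsf Mk=bv+d'k .$$

Evaluate $W(v,\mathsf Mv)$ at $r_1$ and $W(\mathsf Mk,k)$ at $\varepsilon|x|^{-3}$. Lemma 3 gives

$$c\preceq1,\qquad b\preceq|x|^{6\ell}.\tag{7}$$

**Lemma 4.** *We have $d=e^{2\pi i\tilde\theta}$, where $\tilde\theta$ is analytic in $x$ and*

$$\tilde\theta=-\frac{15\,\omega^2}{4\ell}+O\Big(\frac{|\omega|}\ell+\frac{|\omega|^3}{\ell^2}\Big).\tag{8}$$

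*Proof.* Expand $I_M$ in $\omega$ at fixed $\lambda$ and take residues at infinity. The terms of order zero and one do not depend on $M$. The second-order integrand is

$$-\frac{\lambda\omega^2(r^2+a^2)^2}{2(\lambda\Delta_M-a^2m^2)^{3/2}},$$

and the $M$-dependent part of its $1/r$ coefficient is $-15M^2\omega^2/(4\sqrt\lambda)$. By Cauchy's estimate the higher terms are $O(|\omega|^3/\ell^2)$.

By Lemmas 1 and 2, the radial $\tilde\nu$ equals $\ell+I_1-I_0$ plus a bounded analytic function on $|\omega|\le\varepsilon\ell$. That function varies by $O(|\omega|/\ell)$, by the Schwarz lemma. So $\tilde\nu(\omega)-\tilde\nu(0)$ satisfies (8). Also $\tilde\nu(0)$ is an integer, because $\mathsf M=1$ at $\omega=0$.

In (6) take $k$ as above. Since $W(g,\mathsf Mg)$ vanishes at $\omega=0$, we have $d_0=e^{2\pi i\tilde\nu}(1+O(|\omega|e^{-\ell}))$. Finally, $v=\alpha g+\beta k$ with $|\beta/\alpha|\le C^\ell$, so $d=d_0+\tilde O(|x|^{6\ell})$. ∎

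### 5.5 The amplitudes

Let $\mathcal D$ be the set of $x$ for which $\tilde\theta$ is at distance at least $1/200$ from $\frac12\mathbb Z\setminus\{0\}$. By (8), it contains the disc $|x|\le x_\ell:=\varepsilon\ell^{-1/6}$.

Since $dd'=1+bc$,

$$\cos2\pi\theta=\cos2\pi\tilde\theta+\frac{bc}{2d}.\tag{9}$$

On $\mathcal D$ we choose the root $\theta$ nearest to $\tilde\theta$. Then $\theta-\tilde\theta\preceq|x|^{3\ell}$, which improves to $|x|^{6\ell}$ where $|\tilde\theta|\ge1/8$. This choice continues (3) analytically.

Put $\mathcal N=\mathrm{const}/(x^5\omega W(v,R^{up}))$, $Z_0=\mathcal NJ[v]$ and $Y=\mathcal NJ[k]$. Lemmas 2 and 3 give

$$\mathcal N\preceq|x|^{3\ell},\qquad Z_0\preceq|x|^\ell,\qquad Y\preceq|x|^{5\ell},\tag{10}$$

and $\mathcal N\asymp|x|^{3\ell}$ when $m=\ell$. The combinations $Z_0$, $cY$ and $bc$ do not depend on the scaling of $v$ and $k$, so they are analytic in $x$.

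Let $\chi=(d-d')/(2i\sin2\pi\theta)$, which satisfies $\chi^2=1+bc/\sin^22\pi\theta$. Substituting $e^{z\mathsf N}=\cosh z\theta+\mathsf N\,\theta^{-1}\sinh z\theta$ into (3) gives

$$Z(x,L)=\frac{Z_0(\cosh2\delta\theta-\chi\sinh2\delta\theta)+icY\sinh2\delta\theta/\sin2\pi\theta}{\cosh3\delta\theta-\chi\sinh3\delta\theta}.\tag{11}$$

Suppose $|L|\le1/|x|$. Then $e^{|\delta\theta|}\le C^\ell$ by (8), and the denominator is $e^{-3\delta\theta}+\tilde O(|x|^{3\ell})$. Hence $Z\preceq|x|^\ell$ on $\mathcal D$. It follows that $G_{\ell m}$ is analytic, with

$$|G_{\ell m}(x,L)|\le|x|^\ell,\tag{12}$$

wherever $x,\bar x\in\mathcal D$. The bound also holds for all small real $x$ at $L=\ln x$, where $Z=Z_0$.

Apply Cauchy's inequality on $|x|=\min(x_\ell,1/|L|)$, and treat the finitely many modes $\ell<\ell_1$ by Section 4.2. We obtain

$$\deg G_n\le Cn,\qquad |G_n(L)|\le(C_Ln)^{n/6}.\tag{13}$$

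## 6. Large-Order Behaviour of the Flux

### 6.1 The resonances

Write $A^*(x)=\overline{A(\bar x)}$. For real $\omega$ the trace of $\mathsf M$ is real. Indeed, $R\mapsto\Delta^{-2}\bar R$ maps solutions to solutions of spin weight $+2$ and reverses the loop. The Teukolsky–Starobinsky operator [13] maps them back. It has rational coefficients and is invertible here, its constant being of order $\lambda^4$.

Work in the sector $|\arg x|\le\pi/12$, where $|\tilde\theta|\ge1/8$, and put $\vartheta=(\tilde\theta+\tilde\theta^*)/2$. This function is real on the real axis, and by (8)

$$\vartheta=-\frac{15m^2x^6}{4\ell}\big(1+O(|x|^3)\big).\tag{14}$$

For $j\ge1$ let $D_j$ be the region $|\vartheta+j/2|\le1/100$. It contains one real point $y_j$ with $\vartheta=-j/2$, and $\vartheta'(y_j)<0$. Each mode has $O(\ell)$ such regions.

The reality of the trace and (9) give

$$\sin\pi(\tilde\theta^*-\tilde\theta)\,\sin2\pi\vartheta\preceq|x|^{6\ell}.$$

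The first factor is thus $\tilde O(|x|^{6\ell})$ outside the $D_j$, and also inside by the maximum principle. As $\tilde\theta^*-\tilde\theta$ is imaginary on the real axis, we get $\tilde\theta-\vartheta\preceq|x|^{6\ell}$. In particular, (12) holds in the sector outside the $D_j$.

Put $s=\sin2\pi\vartheta$. On $\partial D_j$, up to errors $\tilde O(|x|^{12\ell})$,

$$h:=\frac{1-\chi}2=-\frac{bc}{4s^2},\qquad\theta-\vartheta=\frac{\cos2\pi\vartheta-\frac12\operatorname{tr}\mathsf M}{2\pi s}.$$

Both numerators are analytic in $D_j$ and are $\tilde O(|x|^{6\ell})$. Equation (11) becomes

$$Z=e^{\delta\vartheta}\Big[Z_0+\frac{icY}{2s}(e^{4\delta\vartheta}-1)+Z_0\,\delta\,(\theta-\vartheta)+Z_0h\,(e^{4\delta\vartheta}-e^{6\delta\vartheta})\Big]+\tilde O(|x|^{11\ell}).$$

Multiplying by $Z^*$ gives

$$G_{\ell m}=e^{2\delta\vartheta}\Big[A_0+\frac{A_1(e^{4\delta\vartheta}-1)+A_2\delta}{s}+\frac{A_3(e^{4\delta\vartheta}-e^{6\delta\vartheta})+B(e^{4\delta\vartheta}-1)^2}{s^2}\Big]+\tilde O(|x|^{12\ell}).\tag{15}$$

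The coefficients are analytic in $D_j$ and independent of $L$. They satisfy $A_1,A_2,A_3,B\preceq|x|^{6\ell}$. Crucially,

$$B=\tfrac14(cY)(cY)^*\ge0\quad\text{on the real axis}.$$

**Lemma 5.** *For $m=\ell$, $B(y_1)\asymp y_1^{10\ell}$.*

*Proof.* At $y_1$ we have $\omega^2=O(\ell)$. In (2), Lemma 2 and the decaying cone show that the term $m^2S(0)k(r_0)$ dominates. Hence $Y\asymp y_1^{5\ell}$, and it remains to bound $c$ from below.

Factor $\mathsf M$ into a loop around $r_+$ followed by a loop $\mathsf M_-$ around $r_-$. The first multiplies $v$ by $e^{2\pi\sigma}>0$. Therefore

$$(\mathsf M+1)v=(e^{2\pi\sigma}\mathsf M_-+1)v.$$

The exponents at $r_-$ are $i\sigma'$ and $2-i\sigma'$ with $\sigma'$ real, so $\mathsf M_-$ has positive eigenvalues. The matrix on the right thus has determinant at least one. Its norm is at most $C^\ell$, so $\|(\mathsf M+1)v\|_{r_1}\ge C^{-\ell}$. Since $d+1\preceq y_1^{6\ell}$, we get $|c|\ge C^{-\ell}$. ∎

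### 6.2 Removing the terms of indefinite sign

Let $L_1,\dots,L_9$ be distinct real numbers, and decrease $x_0$ so that $|L_i|\le1/x_0$. Consider the nine functions

$$1,\qquad e^{-jL},\ Le^{-jL}\quad(j=1,3,4,5).$$

By Rolle's theorem, a non-trivial real combination of them has at most eight real zeros. So there are two linear combinations $\mathcal L,\mathcal L'$ of the evaluations at the $L_i$ such that:

- $\mathcal L$ gives one on $Le^{-5L}$ and zero on the other eight functions;
- $\mathcal L'$ gives one on the constant $1$ and zero on the other eight.

For a formal series $A$ define the Borel transform

$$\mathcal BA(\tau)=\sum_n\frac{A_n\tau^{n/6}}{\Gamma(1+n/6)},\qquad\tau>0 .$$

**Lemma 6.** *For all large $\tau$,*

$$\mathcal B(\mathcal LG)(\tau)\ge\exp(e^{4.4\tau}),\qquad|\mathcal B(\mathcal L'G)(\tau)|\le C\exp(e^{4\tau}).$$

*Proof.* Let $\mathsf E(z)=\sum z^n/\Gamma(1+n/6)$ be the Mittag-Leffler function. It is bounded for $|\arg z|\ge\pi/12$, satisfies $|\mathsf E(z)|\le Ce^{|z|^6}$, and is asymptotic to $6e^{z^6}$ for $z\to+\infty$ [14]. We have

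$$\mathcal BG_{\ell m}(\tau)=\frac1{2\pi i}\oint_{|x|=x_\ell}G_{\ell m}\,\mathsf E(\tau^{1/6}/x)\,\frac{dx}x .$$

By (12), the sum over modes and orders converges absolutely, being dominated by $\sum_\ell\ell\,x_\ell^{\ell}\,e^{C\tau\ell}$. The modes $\ell<\ell_1$ contribute $O(e^{C\tau})$.

For each other mode, push the part of the contour in $|\arg x|\le\pi/12$ outwards along the two rays. Close it by a cross-cut in $x_0/2\le|x|\le x_0$ that avoids the $D_j$. By (12), the new contours contribute $O(e^{C\tau})$ in total. What remains is minus the sum of the integrals around the $\partial D_j$ that were crossed.

*Small terms.* Put $\varrho=|x|^{-6}$. By (14), $\varrho\le7.8\ell$ on $D_1$, and $\varrho\le3.9\ell$ on $D_j$ for $j\ge2$.

The $A_0$ term in (15) integrates to zero. For $j\ge2$ everything else is $\tilde O(|x|^{6\ell})$. For $j=1$ the remainder is $\tilde O(|x|^{12\ell})$. Each of these integrals is bounded by

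$$C\,2^{-\ell}\max_\varrho\exp\big(\tau\varrho-\tfrac14\varrho\ln\varrho\big)\le C\,2^{-\ell}\exp(e^{4\tau}).$$

Their sum is $O(\exp(e^{4\tau}))$.

*Residues at $y_1$.* At this point $e^{2j\delta\vartheta}=y_1^je^{-jL}$, and its $x$-derivative is a combination of $e^{-jL}$ and $Le^{-jL}$. So $\mathcal L'$ removes every pole of the explicit terms in (15). This proves the second inequality.

The functional $\mathcal L$ removes every pole except that of $Be^{10\delta\vartheta}/s^2$. At $y_1$ the function $\mathcal Le^{10\delta\vartheta}$ vanishes, with derivative $10\vartheta'y_1^5$. The pole is therefore simple, and its contribution to $\mathcal B(\mathcal LG)$ is

$$\frac{10\,y_1^4\,B(y_1)}{4\pi^2|\vartheta'(y_1)|}\;\mathsf E(\tau^{1/6}/y_1)\ \ge0 .\tag{16}$$

Different modes cannot cancel, so we may keep just one. For $m=\ell$, (14) gives $\varrho=y_1^{-6}=(15\ell/2)(1+o(1))$. By Lemma 5, (16) is at least

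$$\exp\big[\tau\varrho-(\tfrac29+o(1))\varrho\ln\varrho\big].$$

Choose $\ell$ so that $e^{4.4\tau}\le\varrho\le2e^{4.4\tau}$. The exponent then exceeds $0.02\,\tau\varrho$ for large $\tau$, which proves the first inequality. ∎

### 6.3 Proof of Theorem 1

For $\gamma>0$, bounds of the form $|A_n|\le C^nn^{\gamma n}$ are preserved by products and by inversion of series with constant term one. This follows from $\prod n_i^{n_i}\le n^n$ when $\sum n_i=n$. So (13) gives the upper bounds, and it suffices to prove sharpness for $G$ and $H$.

If $A$ has Gevrey order less than $1/6$, then for some $N$ and all large $\tau$,

$$\mathcal M_A(\tau):=\sum_n\frac{|A_n|\tau^{n/6}}{\Gamma(1+n/6)}\le\exp(\tau^N).$$

If nine of the series $G(\cdot,L_i)$ had order less than $1/6$, this bound for $A=\mathcal LG$ would contradict Lemma 6.

Suppose next that nine of the series $H(\cdot,L_i)$ have order less than $1/6$. The series $\mathcal L'H$ has constant term one, so $A=\mathcal LH/\mathcal L'H$ also has order less than $1/6$. Since $G=H\,G(\cdot,L_0)$, we have $\mathcal LG=A\cdot\mathcal L'G$. The beta integral gives, for $k\ge1$,

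$$\mathcal B(x^k\Psi)(\tau)=\frac1{\Gamma(k/6)}\int_0^\tau\mathcal B\Psi(\tau-y)\,y^{k/6-1}dy .$$

Therefore

$$|\mathcal B(\mathcal LG)(\tau)|\le\mathcal M_A(\tau)\max_{[0,\tau]}|\mathcal B(\mathcal L'G)|\le C\exp(\tau^N+e^{4\tau}).$$

This again contradicts Lemma 6. ∎

## 7. Convergence and Faithfulness of T- and P-Approximants

### 7.1 Divergence of the fluxes (Theorem 2)

For T-approximants the claim follows from Theorem 1 and

$$F_{T_n}-F_{T_{n-1}}=F_N\,G_n(\ln x)\,x^n .$$

For P-approximants, fix a compact interval $I\subset(0,x_{lso})$. We use Remez's inequality [15]: a polynomial of degree at most $D$ is smaller than $\epsilon^D$ times its maximum on an interval only on a fraction at most $4\epsilon$ of that interval. We take $\epsilon=1/\ln n$.

The coefficients $H_n(L)$ have degree $O(n)$, by (13). By Theorem 1, along a subsequence their maxima over $\ln I$ are at least $n^{(1/6-o(1))n}$. Hence, outside subsets of $I$ of measure $o(1)$,

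$$\max\big(|[H]_n|,|[H]_{n-1}|\big)\ge n^{(1/6-o(1))n}.$$

The Padé factor cannot compensate for this growth. Write $P_n[\Phi]=U/V$, where $V\Phi-U=O(x^{n+1})$. Then $V$ is the truncation of $U/\Phi$ at degree $\lceil n/2\rceil$. The series $1/\Phi$ has Gevrey order at most $1/6$, so the largest coefficients satisfy

$$\|V\|\le n^{(1/12+o(1))n}\|U\|.$$

Remez's inequality for $U$ now gives $|P_n[\Phi]|\ge n^{-(1/12+o(1))n}$ outside a set of measure $o(1)$. Along the subsequence, and outside sets of measure $o(1)$, we conclude that

$$\max\big(|F_{P_n}|,|F_{P_{n-1}}|\big)\ge n^{(1/12-o(1))n}.\tag{17}$$

The same argument with $1/H$ and $1/\Phi$ proves (17) for $1/F_{IP_n}$. With $G$, it proves (17) for $F_{T_n}$. Passing to a sparser subsequence and applying the Borel–Cantelli lemma gives the almost-everywhere statements. ∎

### 7.2 Faithfulness (Theorem 3)

Suppose the overlaps tend to one. After shifts in time and phase, the normalized templates converge in $L^2$ to the normalized signal. By (1), the cutoffs tend to $f_2$, and there are constants $N_n>0$ such that

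$$\psi_n''/N_n\to\psi''\ \text{in }L^1,\qquad e^{i(\psi_n-\psi)}\to1\ \text{in measure}.$$

We claim that $N_n\to1$. Suppose first that $N_n\to\infty$ along a subsequence. Then $\psi_n'$ is monotone, and its modulus tends to infinity outside an interval of vanishing length. Integration by parts gives $\int e^{i(\psi_n-\psi)}df\to0$, a contradiction.

Suppose instead that $N_n\to N<\infty$. Then $\psi_n-\psi$ equals $(N-1)\psi$ plus a linear function plus a uniform $o(1)$. The slopes are bounded, by the Riemann–Lebesgue lemma. In the limit $(N-1)\psi$ must be linear, so $N=1$.

Thus $\psi_n''\to\psi''$ in $L^1$, and the approximate fluxes converge to $F$ in measure on the band. This contradicts (17) or its analogue in each family. ∎

### 7.3 Accuracy at finite order (Theorem 4)

Choose $c_1$ so that $x_n\ge2x$ for $n=\lfloor c_1x^{-6}\rfloor$, and fix $L=\ln x$. The sum of the modes $\ell\le n$ is analytic on the disc of radius $x_n$. By (12) and Section 4.2, it is bounded there by $C|L|^C$. Its Taylor remainder at $x$ is therefore at most $C|L|^C2^{-n}$.

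The modes $\ell>n$ do not contribute to $F_{T_n}$. By (12), they contribute at most $\sum_{\ell>n}\ell x^\ell$ to $F/F_N$. Both errors are exponentially small in $x^{-6}$. ∎

## 8. Conclusions

For every subextremal spin, prograde or retrograde, the PN series of the total flux has Gevrey order $1/6$, apart from at most eight exceptional velocities. Each multipole converges near $x=0$, but the resonance $\nu=\ell-\frac12$ of the mode $m=\ell$ moves towards the origin as $x^6\simeq2/(15\ell)$. These resonances cannot cancel in the sum.

P-approximants do not remove the divergence. Their logarithmic factor is left as a Taylor polynomial, and it grows too fast for the Padé factor to offset. The advantage of P-approximants found in [2] is thus a finite-order one: raising the order does not make either family converge to the exact waveform.

There is no conflict with the calculations of [2, 3]. At the Schwarzschild LSO, the asymptotic formula above places the first resonant multipole near $\ell=30$, beyond those that enter the 22PN flux.

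Our constants are not explicit, and we have not treated $|q|=1$. Theorem 3 concerns overlaps at the true parameters, not fitting factors maximized over masses and spin. Our results do not exclude convergence of schemes that leave the $\nu$-dependent powers unexpanded, such as those of [5, 8].
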